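# PROPAGATING PHASE BOUNDARIES: A SHORT PROOF OF EXISTENCE VIA GLIMM'S SCHEME

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of LeFloch's theorem on the existence and stability of a propagating phase boundary in a trilinear elastic bar with a kinetic relation. Subsonic, sonic and supersonic boundaries are treated together. In a suitable moving frame, a step of Glimm's scheme changes each Riemann invariant in at most one cell. This identity yields both the variation bounds and the passage to the limit, without an interaction functional or the Glimm–Lax theory. Stationary boundaries are also covered, and a short complement shows that the limit is unique.

## 0. INTRODUCTION

We study the equations of motion of an elastic bar,
$$\partial_t w-\partial_x v=0,\qquad \partial_t v-\partial_x\sigma(w)=0. \tag{0.1}$$
Here $w$ is the strain and $v$ the velocity. The stress $\sigma$ has two increasing linear branches, phase 1 and phase 3, joined by an unstable branch. A jump from one phase to the other is a *phase boundary*. It is subsonic, sonic or supersonic according to how its speed compares with the sound speed of phase 3.

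James [10] showed that the motion of such boundaries is far from being determined by the equations. Abeyaratne and Knowles [1] obtained uniqueness for the Riemann problem by adding a kinetic relation and an initiation criterion. LeFloch [11] then treated the Cauchy problem. His main result, Theorem 4.3 of [11], says that Glimm's scheme [8] converges, along a subsequence, to an admissible solution when the data are a small BV perturbation of one moving phase boundary. The proof uses wave interaction estimates, a Glimm functional, and the consistency theory of Glimm and Liu [8], [12]. The kinetic relation is then recovered by a Glimm–Lax analysis [9] of the boundary and of the entropy dissipation measure. The sonic case needs additional constructions in both halves of the argument.

Later work has moved toward general nonlinear fluxes. Corli and Sablé-Tougeron [7] control a sonic kinetic boundary by means of a "detonation potential". Colombo and Corli proved continuous dependence by front tracking [4] and treated sonic boundaries for $n\times n$ systems [5], [6]. These results reach systems that we do not consider, and they build on the machinery of wave interactions.

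Our purpose is to prove LeFloch's theorem without that machinery. Sections 1 and 2 set up the problem and derive the Riemann solver. In Section 3 we list the values of each Riemann invariant cell by cell, starting at the phase boundary. A time step can only delete the first entry of a list or insert a new one. The BV bounds then follow from the fact that a subsequence has no more variation than the full sequence, together with one summation by parts. In Section 4 we sum the same one-step identity in time and let the mesh tend to zero. This identifies the states on the two sides of the limiting boundary, so admissibility is checked algebraically. The result is Theorem 4.3. Section 5, which is not needed for it, removes the extraction of a subsequence.

Several ingredients are not ours. The Riemann solver is that of [1], [11]. It is classical that Glimm's scheme moves a linear wave along a random walk; see Chorin [3] and [11, Remark 3.1]. The use of equidistribution goes back to Liu [12]. Pence [13] reduced the motion of a phase boundary to a functional equation. Weighting an overtaken wave by the excess of the boundary speed over the sound speed is an idea used in [11], where it is credited to Liu. The transversality estimate of Section 5 is in the spirit of Bressan [2].

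## 1. FORMULATION OF THE PROBLEM

Fix constants $0<c_3<c_1$ and $0<w_M<w_m$, and write $u=(v,w)$. The stress is continuous, affine on $[w_M,w_m]$, and
$$\sigma=c_1^2w\ \text{ in } \mathcal H_1=\{-1<w\le w_M\},\qquad \sigma=c_3^2w\ \text{ in } \mathcal H_3=\{w\ge w_m\}.$$
The entropy pair is $U=v^2/2+\int_0^w\sigma$, $F=-\sigma(w)v$. Put $\kappa=(c_1^2-c_3^2)/2$ and $K=\kappa w_Mw_m$. Then $\int_0^w\sigma=c_3^2w^2/2+K$ in $\mathcal H_3$.

Consider a jump of speed $V$ from $u_-\in\mathcal H_1$ on the left to $u_+\in\mathcal H_3$ on the right. The opposite orientation is symmetric. The Rankine–Hugoniot relations are
$$V[w]+[v]=0,\qquad V[v]+[\sigma]=0. \tag{1.1}$$
They give $[F]-V[U]=-Vf$, where
$$f=\int_{w_-}^{w_+}\sigma-\tfrac12\big(\sigma(w_-)+\sigma(w_+)\big)[w]=K-\kappa w_-w_+ .$$

The kinetic function $\phi:\,]-c_3,c_3]\to\mathbb R$ is assumed to satisfy the following conditions, which are consequences of the hypotheses (1.8) of [11]:

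- $\phi$ is nondecreasing, continuous away from $0$, and $V\phi(V)\ge0$;
- $\phi$ is $C^2$ on a left neighborhood of $c_3$, and $\phi(V)<\phi(c_3)=K$ for $V<c_3$.

We call the jump *admissible* if it satisfies (1.1), the entropy condition $Vf\ge0$, and the *kinetic relation*
$$f=\phi(V)\quad\text{whenever } |V|\le c_3. \tag{1.2}$$
At $V=0$ we read (1.2) as $f\in[\phi(0-),\phi(0+)]$. This convention plays no role for perturbations of a moving boundary.

As in [11], an *admissible weak solution* is a bounded function $u\in BV_{loc}$, with values in $\mathcal H_1\cup\mathcal H_3$, that has the following properties.

1. It satisfies (0.1) and $\partial_tU+\partial_xF\le0$ in distributions, and takes its initial data in $L^1_{loc}$.
2. The kinetic relation holds at almost every point of its phase boundaries.
3. *Initiation criterion.* Suppose that the limits $u(t,x\pm)$ lie in the same phase $\mathcal H_i$. Then the averaged strain $(w_-+w_+)/2+[v]/(2c_i)$ lies in that phase if and only if $u$ stays in it on $[t,t+\eta[\,\times\,]x-\eta,x+\eta[$ for some $\eta>0$.

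We fix once and for all an admissible jump $(u_L^*,u_R^*,V^*)$ whose states are interior to $\mathcal H_1$ and $\mathcal H_3$. In the sonic case we impose condition (3.2b) of [11]:
$$\text{if } V^*=c_3,\ \text{ then }\ w_R^*=\sqrt{\phi'(c_3)/c_3}. \tag{1.3}$$
A star marks the value of a quantity at this reference jump. Let $u^*[\xi]$ be the function equal to $u_L^*$ for $x<\xi$ and to $u_R^*$ for $x>\xi$. For a function or a sequence $s$, set $\|s\|=\sup|s|+TV(s)$. The size of the initial perturbation is
$$\varepsilon=\|u_0-u^*[0]\|.$$
Constants $C$ depend only on $\sigma$, $\phi$ and the reference jump. We write
$$s\approx s^*\quad\text{for}\quad\|s-s^*\|\le C\varepsilon .$$

**Remark 1.1.** 1) The smallness hypothesis (3.1b) of [11] implies that $\varepsilon$ is small.

2) That the reference states are interior is tacit in [11], and it cannot be dropped. If $w_R^*=w_m$, an arbitrarily small downward jump of $v$ at $x=1$ forces a new phase to appear there.

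Besides Helly's theorem, we use one standard fact about BV functions [14]. Let $u\in BV_{loc}$ be bounded, and let $\chi$, $G_0$, $G_1$ be Lipschitz. Then $u$ has one-sided traces on the curve $x=\chi(t)$ for almost every $t$, and
$$\big(\partial_tG_0(u)+\partial_xG_1(u)\big)\big|_{\{x=\chi(t)\}}=\big([G_1(u)]-\dot\chi\,[G_0(u)]\big)\,\delta_\chi , \tag{1.4}$$
where $\delta_\chi$ is the measure $\varphi\mapsto\int\varphi(t,\chi(t))\,dt$.

## 2. THE RIEMANN PROBLEM NEAR A PHASE BOUNDARY

Throughout, $c$ denotes one of the four speeds $\pm c_1,\pm c_3$. Set
$$z_c(u)=v-cw .$$
In the phase with sound speed $|c|$, system (0.1) is equivalent to the transport of $z_c$ with speed $c$ and of $z_{-c}$ with speed $-c$. Let $\rho_c(u)$ equal $z_c(u)$ in that phase and $0$ in the other one. The four quantities $\rho_c$ determine $u$:
$$v=\sum_c\frac{\rho_c}{2},\qquad w=-\sum_c\frac{\rho_c}{2c}. \tag{2.1}$$

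For a phase boundary, put
$$p=z_{c_1}(u_-),\qquad q=z_{-c_3}(u_+),\qquad H=\frac{q-p}{c_1+c_3}.$$
The relations (1.1) read
$$(c_1+V)w_-+(c_3-V)w_+=(c_1+c_3)H,\qquad (c_1^2-V^2)w_-=(c_3^2-V^2)w_+ .$$
Solving for $(c_1+V)w_-$ and $(c_3-V)w_+$, we find that they are equivalent to
$$(c_1+V)\,w_-=(c_3+V)H,\qquad (c_3-V)\,w_+=(c_1-V)H. \tag{2.2}$$
Since $w_+>\max(w_-,0)$, we have $V^2=[\sigma]/[w]<c_1^2$. If $|V|\ge c_3$, then $w_-\le0$ and $f>0$, so the entropy condition amounts to $V>0$. Hence $-c_3<V^*<c_1$. By (2.2), $H$ has the sign of $c_3-V$.

**Lemma 2.1.** *There is a Lipschitz function $\omega$, defined near $H^*$ and with $\omega(H^*)=w_R^*$, that has the following property. A jump close to the reference jump and satisfying (2.2) is admissible if and only if $H\le0$ or $w_+=\omega(H)$.*

**Proof.** If $H<0$, then $V>c_3$ and the jump is admissible. If $H=0$, then $V=c_3$ and $w_-=0$, so $f=K=\phi(c_3)$ and the jump is again admissible. For $H\le 0$ we set $\omega(H)=w_R^*$.

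If $H>0$, then $|V|<c_3$, and admissibility reduces to (1.2). By (2.2) this reads
$$H=\Theta(V):=\sqrt{A(V)\,\frac{K-\phi(V)}{\kappa}},\qquad A(V)=\frac{(c_1+V)(c_3-V)}{(c_3+V)(c_1-V)}.$$
The factor $K-\phi$ is positive and nonincreasing, and
$$(\log A)'=\frac{2c_1}{c_1^2-V^2}-\frac{2c_3}{c_3^2-V^2}<0 .$$
So $\Theta$, with its possible jump at $0$ filled in, decreases from $+\infty$ to $0$ and has a locally Lipschitz inverse $\hat V$. By (2.2), $V=\hat V(H)$ is equivalent to
$$w_+=\omega(H):=\frac{c_1-\hat V(H)}{c_3-\hat V(H)}\,H .$$
This proves the lemma when $H^*\ne0$.

Let $H^*=0$. The quotient $(K-\phi(V))/(c_3-V)$ is $C^1$ up to $V=c_3$, where it equals $c_3(w_R^*)^2$ by (1.3). Thus $\Theta(V)=(c_3-V)\beta(V)$, with $\beta$ of class $C^1$ and $\beta(c_3)=w_R^*/(c_1-c_3)>0$. Therefore $\hat V$ and $\omega=(c_1-\hat V)\beta(\hat V)$ are $C^1$ up to $H=0+$, and $\omega(0+)=w_R^*$. ∎

We now describe the Riemann solver for data $u_l,u_r$ in small neighborhoods of the reference states. If the data are in the same phase, the solution consists of two contact discontinuities. A contact of speed $c$ changes only $z_c$.

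If $u_l$ is near $u_L^*$ and $u_r$ is near $u_R^*$, the solution consists of a $(-c_1)$-contact from $u_l$ to $u_-$, an admissible phase boundary from $u_-$ to $u_+$, and, when $H>0$, a $c_3$-contact from $u_+$ to $u_r$. When $H\le0$ one has $u_+=u_r$. In both cases $p=z_{c_1}(u_l)$ and $q=z_{-c_3}(u_r)$. With $r=z_{c_3}(u_r)$, Lemma 2.1 and (2.2) give
$$w_+=\begin{cases}\omega(H),&H>0,\\[2pt] \dfrac{q-r}{2c_3},&H\le0,\end{cases}\qquad V=c_3-\frac{(c_1-c_3)H}{w_+-H},\qquad w_-=\frac{c_3+V}{c_1+V}\,H. \tag{2.3}$$
The denominator $w_+-H$ is close to $w_R^*-H^*=w_R^*(c_1-c_3)/(c_1-V^*)>0$.

We need two properties of this solver. First, $V=\mathcal V(p,q,r)$ is Lipschitz on each side of $H=0$ and equals $c_3$ there. So, with $H^-=\max(-H,0)$ evaluated at $(p,q)$,
$$|\mathcal V(p',q',r')-\mathcal V(p,q,r)|\le C\big(|p'-p|+|q'-q|+H^-|r'-r|\big). \tag{2.4}$$

Second, let $R(\xi)$, $\xi=x/t$, be the left-continuous Riemann solution. The function $\rho_c(R(\xi))$ can jump only at $\xi=c$ and at the phase boundary. Hence, with $j_c=\rho_c(u_+)-\rho_c(u_-)$,
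$$\rho_c(R(\xi))=\rho_c(u_l)\,1_{\xi\le c}+\rho_c(u_r)\,1_{\xi>c}+j_c\,(1_{\xi>V}-1_{\xi>c}). \tag{2.5}$$
For data in a single phase the last term is absent.

## 3. GLIMM'S SCHEME: STABILITY

Fix $\lambda>c_1$ and a sequence $(a_n)$ equidistributed in $]-1,1[$. Let $h>0$ and $\tau=h/\lambda$. At level $n$, the function $u^n$ is constant on the cells $]mh,(m+2)h[$ with $m+n$ even, and $u^0$ consists of the cell averages of $u_0$. For $n\tau\le t<(n+1)\tau$, the approximate solution $u^h$ is made of the Riemann solutions issued from the jumps of $u^n$. On $](m-1)h,(m+1)h[$, the function $u^{n+1}$ equals $R(\lambda a_{n+1})$, where $R$ is the Riemann solution centered at $mh$.

A wave of speed $s$ is therefore displaced by $h\,e_n(s)$, where
$$e_n(s)=\begin{cases}+1,&\lambda a_{n+1}\le s,\\-1,&\lambda a_{n+1}>s.\end{cases}$$
Note that $e_n$ is nondecreasing in $s$.

As long as the values stay in the neighborhoods of Section 2, $u^n$ has a single phase boundary $\chi_n$, with
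$$\chi_0=0,\qquad\chi_{n+1}=\chi_n+h\,e_n(V_n).$$
We attach the index $n$ to all quantities of the Riemann problem at $\chi_n$. For each speed $c$ we pass to the frame that moves with the $c$-waves:
$$X_c^n=h\sum_{k<n}e_k(c),\qquad y_c^n=\chi_n-X_c^n,\qquad \rho_c^n(y)=\rho_c\big(u^n(y+X_c^n)\big).$$

**Lemma 3.1.** *The increment $y_c^{n+1}-y_c^n$ is either $0$ or $2h\operatorname{sgn}(V_n-c)$, and*
$$\rho_c^{n+1}(y)=\rho_c^n(y)+j_c^n\,\big(1_{y>y_c^{n+1}}-1_{y>y_c^n}\big). \tag{3.1}$$

**Proof.** The increment equals $h(e_n(V_n)-e_n(c))$, and $e_n$ is monotone. Now evaluate (2.5) at $\xi=\lambda a_{n+1}$ in every cell. The first two terms give $\rho_c(u^n(x-he_n(c)))$. The third occurs only in the cell centered at $\chi_n$, and it can be written
$$j_c^n\big(1_{x>\chi_n+he_n(V_n)}-1_{x>\chi_n+he_n(c)}\big).$$
Substituting $x=y+X_c^{n+1}$ gives (3.1). ∎

Let $Z_c^n$ be the list of the values of $z_c(u^n)$ in the cells of the phase with sound speed $|c|$, starting with the cell next to $\chi_n$. The first entries of $Z^n_{c_1}$, $Z^n_{-c_3}$, $Z^n_{c_3}$ are $p_n$, $q_n$, $r_n$. Since $-c_3<V_n<c_1$, Lemma 3.1 says that at step $n$ each list is either unchanged or modified as follows.

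- **(a)** $Z_{c_1}$ and $Z_{-c_3}$ lose their first entry.
- **(b)** $Z_{c_3}$ loses its first entry if $H_n<0$. If $H_n>0$, it gains the new first entry $g_n:=q_n-2c_3\,\omega(H_n)$.
- **(c)** $Z_{-c_1}$ gains the new first entry $b_n:=p_n+2c_1w_-^n$.

We define $g_n$ and $b_n$ by these formulas for every $n$.

**Theorem 3.1.** *If $\varepsilon$ is small enough, the scheme is defined for all $n$. Uniformly in $h$ and $n$,*
$$\|u^n-u^*[\chi_n]\|\le C\varepsilon,\qquad (p_k,q_k,V_k)_{k\ge0}\approx(p^*,q^*,V^*). \tag{3.2}$$

**Proof.** Assume that $u^0,\dots,u^N$ take their values in the neighborhoods of Section 2. We estimate the boundary quantities up to index $N$ and the lists up to index $N+1$, with constants independent of $N$. For small $\varepsilon$ these estimates keep $u^{N+1}$ in the same neighborhoods, which closes the induction.

The relation $\approx$ is preserved by taking subsequences, repeating entries, joining two sequences with the same reference value, and applying Lipschitz functions. Initially $Z_c^0\approx z_c^*$, since averaging does not increase $\|\cdot\|$.

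*Step 1.* By (a), $Z^n_{c_1}$ and $Z^n_{-c_3}$ are tails of the initial lists, and $(p_n)$, $(q_n)$ run through those lists in order. So these two lists satisfy $Z_c^n\approx z_c^*$, and
$$(p_n)\approx p^*,\qquad (q_n)\approx q^*,\qquad (H_n)\approx H^*,\qquad (g_n)\approx q^*-2c_3w_R^*=r^*.$$

*Step 2.* By (b), $Z^n_{c_3}$ is a subsequence of $(g_{n-1},\dots,g_0,Z^0_{c_3})$. Hence $Z^n_{c_3}\approx r^*$. In particular,
$$|r_n-r^*|\le C\varepsilon,\qquad S_n:=TV(Z_{c_3}^n)\le C\varepsilon .$$

*Step 3.* If $H_n<0$, the list $Z_{c_3}$ can only lose its first entry, so $|r_{n+1}-r_n|=S_n-S_{n+1}$. If $H_n\ge0$, then $H_n^-=0$. Summation by parts therefore gives
$$\sum_{n<N}H_n^-|r_{n+1}-r_n|=\sum_{n<N}H_n^-(S_n-S_{n+1})\le\big(H_0^-+TV(H_n)\big)\max_nS_n\le C\varepsilon .$$
By (2.4) and Steps 1 and 2, $(V_n)\approx V^*$.

*Step 4.* By (2.3), $b_n$ is a Lipschitz function of $(p_n,q_n,V_n)$, so $(b_n)\approx z^*_{-c_1}$. By (c), $Z^n_{-c_1}$ is a subsequence of $(b_{n-1},\dots,b_0,Z^0_{-c_1})$. Hence $Z^n_{-c_1}\approx z^*_{-c_1}$.

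The four lists determine $u^n$ linearly on each side of $\chi_n$, and (3.2) follows. ∎

## 4. GLIMM'S SCHEME: CONVERGENCE AND ADMISSIBILITY

Equidistribution enters only through the next lemma. For a function $s(t)$, set
$$E^h[s](t)=\lambda\,e_n(s(t))\quad\text{for } n\tau\le t<(n+1)\tau .$$

**Lemma 4.1.** *Let $s^h:\mathbb R_+\to[-c_1,c_1]$ be measurable and converge pointwise to $s$ along a sequence $h\to0$. Then $E^h[s^h]\rightharpoonup s$ weak-star in $L^\infty$.*

**Proof.** For a constant $\alpha\in\,]-\lambda,\lambda[$, the proportion of indices with $e_n(\alpha)=1$ tends to $(1+\alpha/\lambda)/2$. Thus $\int_0^tE^h[\alpha]\to\alpha t$, and so $E^h[\alpha]\rightharpoonup\alpha$.

Let $E$ be a weak-star limit point of $E^h[s^h]$. At each point of $\{s<\alpha\}$, monotonicity gives $E^h[s^h]\le E^h[\alpha]$ for small $h$. By dominated convergence, $E\le\alpha$ almost everywhere on that set. Likewise $E\ge\alpha$ almost everywhere on $\{s>\alpha\}$. Letting $\alpha$ range over the rationals gives $E=s$. ∎

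Let $p^h,q^h,H^h,V^h,u_\pm^h,j_c^h$ be the step functions that take the values of index $n$ on $[n\tau,(n+1)\tau[$. Let $\chi^h$ and $y_c^h$ be the piecewise affine interpolants of $\chi_n$ and $y_c^n$. Then
$$\dot\chi^h=E^h[V^h],\qquad \dot y_c^h=E^h[V^h]-E^h[c].$$

**Theorem 4.1.** *Let $\varepsilon$ be small. Every sequence $h\to0$ has a subsequence along which $V^h\to V$ pointwise, $\chi^h\to\chi:=\int_0^tV$ locally uniformly, and $u^h(t)\to u(t)$ in $L^1_{loc}$ for every $t\ge0$. The limit $u$ is in $BV_{loc}$, takes the initial value $u_0$, and satisfies*
$$\sup_{t\ge0}\|u(t)-u^*[\chi(t)]\|+\|\dot\chi-V^*\|\le C\varepsilon. \tag{4.1}$$
*Moreover, there are admissible jumps $(\bar u_-(t),\bar u_+(t),V(t))$ such that, with $j_c=\rho_c(\bar u_+)-\rho_c(\bar u_-)$,*
$$\partial_t\rho_c(u)+c\,\partial_x\rho_c(u)=(c-V)\,j_c\,\delta_\chi\qquad\text{for } c=\pm c_1,\pm c_3. \tag{4.2}$$

**Proof.** *The boundary.* By (3.2) and Helly's theorem, we may assume that $p^h,q^h,V^h$, and hence $H^h$, converge everywhere. Call the limits $p,q,V,H$. Lemma 4.1 gives $\chi^h\to\chi$ and $y_c^h\to\chi-ct$ locally uniformly, together with
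$$\dot y_c^h\rightharpoonup V-c,\qquad |\dot y_c^h|=E^h[\max(V^h,c)]-E^h[\min(V^h,c)]\rightharpoonup|V-c|. \tag{4.3}$$

*The boundary states.* By (2.2), $u_-^h$ converges everywhere to a limit $\bar u_-$, and $u_+^h$ converges to a limit $\bar u_+$ wherever $V\ne c_3$. Where $V=c_3$, (2.2) gives $H=0$ and $\bar w_-=0$. There we define $\bar u_+$ by $\bar w_+=w_R^*$ and $z_{-c_3}(\bar u_+)=q$.

The limiting jumps satisfy (2.2), and $\bar w_+=\omega(H)$ when $H>0$ because $\omega$ is continuous. By Lemma 2.1 they are admissible.

On $\{V\ne c\}$ the bounded functions $j_c^h$ converge pointwise to $j_c$. On $\{V=c\}$ we have $\dot y_c^h\to0$ in $L^1_{loc}$, by (4.3). Consequently
$$j_c^h\,\dot y_c^h\rightharpoonup(V-c)\,j_c. \tag{4.4}$$

*The solution.* Multiply (3.1) by $\theta\in C_c(\mathbb R)$, integrate, and sum over the time steps:
$$\int\theta\rho_c^n\,dy=\int\theta\rho_c^0\,dy-\int_0^{n\tau}\theta(y_c^h)\,j_c^h\,\dot y_c^h\,ds .$$
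Fix $t$ and take $n=\lfloor t/\tau\rfloor$, so that $X_c^n\to ct$. By (3.2) the functions $u^n$ are precompact in $L^1_{loc}$. Any limit point $u(t)$ obeys the bound in (4.1) and, by (4.4),
$$\int\theta(x-ct)\,\rho_c(u(t,x))\,dx=\int\theta\,\rho_c(u_0)\,dx+\int_0^t\theta(\chi(s)-cs)\,(c-V)\,j_c\,ds. \tag{4.5}$$
By (2.1) these identities determine $u(t)$, so $u^n\to u(t)$ without further extraction. Since $\|u^h(t)-u^n\|_{L^1}\le Ch\,TV(u^n)$, we also have $u^h(t)\to u(t)$.

Finally, (4.5) shows that $u(0)=u_0$ and that $t\mapsto\rho_c(u(t,\cdot+ct))$ is Lipschitz for the $L^1$ distance. With the bound on the variation in $x$, this gives $u\in BV_{loc}$. Equation (4.2) is the distributional form of (4.5). ∎

**Theorem 4.2.** *The limit $u$ is an admissible weak solution.*

**Proof.** Away from the curve $x=\chi(t)$, (4.2) says that the two invariants of the phase are locally functions of $x-ct$ and $x+ct$. So (0.1) holds there. So does the entropy equality, because
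$$U=\tfrac14(z_c^2+z_{-c}^2)+\text{const},\qquad F=\tfrac c4(z_c^2-z_{-c}^2).$$

Let $u_\pm(t)$ be the traces of $u$ on the curve. Comparing (4.2) with (1.4), we get $[\rho_c(u)]=j_c$ for almost every $t$ with $V(t)\ne c$. If $V(t)\ne c_3$, this holds for all four speeds, so $u_\pm=\bar u_\pm$ and the jump is admissible. If $V(t)=c_3$, we still have $u_-=\bar u_-$ and $z_{-c_3}(u_+)=q$. Then $H=w_-=0$, so (2.2) holds whatever $w_+$ is, and the jump is admissible by Lemma 2.1. By (1.4), the conservation laws, the entropy inequality and the kinetic relation all hold on the curve.

A point where both one-sided limits of $u(t)$ are in the same phase lies off the curve. Since $\chi$ is continuous, $u$ stays in that phase near the point. The averaged strain there is within $C\varepsilon$ of the reference strain, so it lies in that phase too. Thus the initiation criterion holds. ∎

Together, Theorems 3.1, 4.1 and 4.2 give the main result.

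**Theorem 4.3.** *Let $(u_L^*,u_R^*,V^*)$ be an admissible phase boundary with states interior to $\mathcal H_1$ and $\mathcal H_3$, satisfying (1.3). There are $\varepsilon_0>0$ and $C$ such that the following holds whenever $\varepsilon=\|u_0-u^*[0]\|\le\varepsilon_0$.*

*For every equidistributed sequence, Glimm's scheme is defined for all times. Along a subsequence it converges in $L^1_{loc}$, at every time, to an admissible weak solution $u$ of (0.1) with data $u_0$. This solution has a single phase boundary $x=\chi(t)$, with phase 1 on its left and phase 3 on its right. The function $\chi$ is Lipschitz, $\dot\chi$ has bounded variation on $[0,\infty[$, and (4.1) holds.*

**Remark 4.1.** 1) Extend the two parts of $u$ across the boundary by the constants $u_L^*$ and $u_R^*$. Then (4.1) gives the structure (3.3) and the estimate (3.4) of [11].

2) The restriction $V^*\ne0$ of [11] has not been used.

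## 5. A COMPLEMENT: UNIQUENESS

**Theorem 5.1.** *For small $\varepsilon$, there is only one admissible weak solution with data $u_0$ that satisfies (4.1) for a Lipschitz curve $\chi$ with $\chi(0)=0$. Hence the whole family $u^h$ converges, and its limit depends neither on $\lambda$ nor on $(a_n)$.*

**Proof.** Let $u$ be such a solution. Its jump across the curve is admissible for almost every $t$. Since $c_1-\dot\chi$ and $c_3+\dot\chi$ are bounded below by a positive constant, transport along characteristics gives
$$p(t)=z_{c_1}\big(u_0(\chi(t)-c_1t)\big),\qquad q(t)=z_{-c_3}\big(u_0(\chi(t)+c_3t)\big).$$
Thus $p\approx p^*$ and $q\approx q^*$. It follows that
$$g:=q-2c_3\omega(H)\approx r^*,\qquad k:=(q-q^*)-2c_3(H-H^*)\approx0 .$$
Put $y=\chi-c_3t$, $r=z_{c_3}(u_+)$ and $M=2c_3(w_R^*-H^*)>0$. The second relation in (2.2) becomes
$$M\dot y=-2c_3(c_1-c_3)H-k\dot y+(r-r^*)\dot y. \tag{5.1}$$
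By Lemma 2.1, $r=g$ wherever $\dot y<0$.

Fix $T$ and let $Y(t)=\max_{[t,T]}y$. On $\{y=Y\}$ we have $\dot y=\dot Y\le0$ almost everywhere, so $(r-r^*)\dot y=(g-r^*)\dot Y$ there. The set $\{y<Y\}$ is a union of intervals on each of which $Y$ is constant. Over such an interval, integrate the transport equation for $z_{c_3}-r^*$ between the boundary and the characteristic $x=c_3t+Y$. This shows that $\int(r-r^*)\dot y\,dt$ vanishes over the interval, unless the interval contains $t=0$. In that case the integral equals $\int_0^{Y(0)}(z_{c_3}(u_0)-r^*)\,dx$. Integrating (5.1), we obtain
$$My(T)=\int_0^T\Big(-2c_3(c_1-c_3)H-k\dot y+(g-r^*)\dot Y\Big)dt+\int_0^{Y(0)}\big(z_{c_3}(u_0)-r^*\big)dx. \tag{5.2}$$

Take a second solution, marked by primes. Let $D=\max_{[0,T_0]}|\chi-\chi'|$ and $T\le T_0$. Then $|y-y'|\le D$ and $|Y-Y'|\le D$ on $[0,T]$.

A given point lies within distance $D$ of $\chi(t)-c_1t$ for a time at most $CD$. Fubini's theorem, applied to the variation measure of $u_0$ on $x<0$, gives $\int_0^T|p-p'|\le C\varepsilon D$. The same bound holds for $q$, and therefore for $H$, $k$ and $g$. Integration by parts gives
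$$\Big|\int_0^Tk\,(\dot y-\dot y')\Big|+\Big|\int_0^T(g-r^*)(\dot Y-\dot Y')\Big|\le2\big(\|k\|+\|g-r^*\|\big)D\le C\varepsilon D .$$
The last integral in (5.2) also changes by at most $C\varepsilon D$. Subtracting the two identities (5.2) and maximizing over $T$, we find $MD\le C\varepsilon D$. Hence $\chi=\chi'$.

Now $p$, $q$ and $V$ are the same for the two solutions. By (2.2), so are $u_-$ and $(c_3-V)w_+$, and hence so are the four quantities $(c-V)[\rho_c(u)]$. By (1.4), $\rho_c(u)$ and $\rho_c(u')$ solve the same transport equation with the same data. Thus $u=u'$ by (2.1). ∎
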